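\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\aseq}{{\mathbf{a}}}
\newcommand{\period}[1]{\overline{(#1)}}
\newcommand{\Arec}{\mathcal{A}_{rec}^{conj}}
\newcommand{\eps}{\varepsilon}

\title{A sharp threshold for infinite excursions of rotor walks\\ on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
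\maketitle

\begin{abstract}
We study rotor walks on the $d$-ary tree, $d\ge2$, with independent and identically distributed rotor sequences. For stationary ergodic sequences we prove that the walk is transient if fewer than one third of the rotors point to the parent, and we determine all recurrent laws at exactly one third. For balanced periodic sequences this proves the two conjectures of M\"uller and Orenshtein on the uniform shift model. The result follows from a general criterion that also contains their theorems on uniform rotations. We further determine which rotor frequencies force transience, and we show that in the transient case the proportion of infinite excursions converges to the escape probability of the corresponding random walk.
\end{abstract}

\section{Introduction}

\subsection{Informal motivation}
Write $0$ for a step to the parent in the $d$-ary tree $\T_d$, and $1,\dots,d$ for the steps to the children. Take a periodic sequence in which these letters are equally frequent. Give each vertex a copy of it, started at an independent uniform position, and let a walker follow these instructions.

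For the rotor-router sequence $(0,1,\dots,d,0,1,\dots)$, a vertex sends the walker to $d/2$ children on average before sending it to the parent. The walk is recurrent for $d=2$ and transient for $d\geq3$. Other sequences may contain long runs of zeros, which send the walker back many times in a row.
\begin{itemize}
\item Can such a sequence make the walk recurrent on $\T_3$? Which sequences do so on $\T_2$?
\end{itemize}
We shall see that the delay between the runs always makes up for them, so that no balanced sequence is more recurrent than the rotor-router. The reason has little to do with periodicity or balance, and this leads to two more questions.
\begin{itemize}
\item Which frequencies of the letters force transience, whatever their order?
\item If the walk is transient, how many of its excursions are infinite?
\end{itemize}

\subsection{General introduction and results}
The rotor-router walk, in which each vertex serves its neighbors in a cyclic order, is well understood on trees \cite{Pa,LL,AH}. Angel and Holroyd \cite[Theorem 6]{AH} found the recurrence criterion for i.i.d.\ initial rotors on $\T_d$. They also proved that in the transient case the proportion of escapes tends to the escape probability of simple random walk. Their results were extended to periodic trees in \cite{HS} and to Galton-Watson trees in \cite{HMS}. Recently Bou-Rabee and Peres \cite[Proposition 4.1]{BP} proved recurrence for uniform initial rotors on every infinite connected graph of maximum degree three. All these works concern cyclic orders.

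General rotor sequences on $\T_d$ were studied by M\"uller and Orenshtein \cite{MO}. In their uniform rotation model they proved transience for $d\ge3$ and classified the recurrent sequences for $d=2$. For the uniform shift model, which is the one described above, they made two conjectures \cite[Section 3.5]{MO}. The first says that on $\T_2$ the walk is recurrent exactly for the class $\Arec$ of shifts of sequences with a period of the form
\[
(0,i_1,j_1,\,0,i_2,j_2,\,\dots,\,0,i_n,j_n),\qquad \{i_l,j_l\}=\{1,2\}.
\]
They verified this by computer for periods up to $12$. The second says that on $\T_d$, $d\geq 3$, the walk is always transient. Both have to be read as statements about balanced sequences, see Remark \ref{rem:balanced}. We know of no later progress on them.

In the first part of this paper we prove a criterion, Theorem \ref{thm:general}, that needs no periodicity, stationarity or symmetry. Its main hypothesis is that on average at most a third of the first $t$ rotors point to the parent. The theorems of \cite{MO} on uniform rotations are special cases, see Corollary \ref{cor:rotation}.

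In the second part we treat stationary sequences. Theorem \ref{thm:stationary} decides recurrence whenever the frequency $p_0$ of the letter $0$ is at most $1/3$, and Corollary \ref{cor:conj} deduces both conjectures. The threshold is optimal. Indeed, by Theorem \ref{thm:freq}, rational frequencies $p_0,\dots,p_d$ admit a recurrent periodic sequence if and only if $p_0\ge\max(1/3,p_1,\dots,p_d)$, while they always admit a transient one.

In the last part we count infinite excursions. Theorem \ref{thm:density} extends the dichotomy of Angel and Holroyd to all i.i.d.\ configurations with deterministic positive frequencies: either there are no infinite excursions, or their density is the escape probability of the random walk with these frequencies.

We use the multi-type Galton-Watson process of \cite{MO}, which is based on the work of Basdevant and Singh \cite{BS}. The new ingredient in the criterion is a lower bound on the expected sum of the types of the children, Lemma \ref{lem:key}. It is a probabilistic form of the bound of Eastman, Even and Isaacs \cite{EEI} for scheduling jobs on parallel machines.

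\subsection{Formal definitions}
Throughout, $d\ge2$. The tree $\T_d$ has root $o$. A vertex $v$ has level $|v|$, parent $v_0$ and children $v_1,\dots,v_d$, and there is a loop $o_0=o$ at the root. A \emph{rotor sequence} is a sequence $\aseq(1),\aseq(2),\dots$ in $\{0,\dots,d\}$. We always assume that it is \emph{non-degenerate}, meaning that each letter occurs infinitely often. Each vertex $v$ carries a rotor sequence $\aseq_v$. The walk starts at $o$, and on its $t$th visit to $v$ it moves to $v_{\aseq_v(t)}$.

An \emph{excursion} starts at $o$ and ends when the loop is traversed. If this never happens, the excursion is \emph{infinite}. By non-degeneracy it then visits each vertex finitely often, and the next excursion is started at $o$ with the unused rotors. The walk is \emph{recurrent} if all excursions are finite, and \emph{transient} otherwise.

The $\aseq_v$ are always independent copies of a random rotor sequence $\aseq$. Let $N_i(t)$ be the number of letters $i$ among $\aseq(1),\dots,\aseq(t)$.

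\begin{definition}
The law of $\aseq$ \emph{has frequencies} $p=(p_0,\dots,p_d)$ if the $p_i$ are positive constants and $N_i(t)/t\to p_i$ a.s. In that case we put
\[
\lambda_i=p_i/p_0,\qquad \lambda=\lambda_1+\dots+\lambda_d=(1-p_0)/p_0 .
\]
The law is \emph{stationary} if $(\aseq(t+1))_{t\ge1}$ has the same law as $\aseq$. It is \emph{symmetric} if it is invariant under a transitive group of permutations of the letters.
\end{definition}

Every stationary ergodic law has frequencies. The two models of \cite{MO} are the following.

\begin{definition}
In the \emph{uniform rotation model}, $\aseq$ is obtained from a fixed rotor sequence by adding one uniform element of $\mathbb Z/(d+1)\mathbb Z$ to all its letters. In the \emph{uniform shift model}, $\aseq$ is a uniformly chosen shift of a fixed periodic rotor sequence.
\end{definition}

The first law is symmetric. The second is stationary and has frequencies. A periodic sequence is \emph{balanced} if all its frequencies equal $1/(d+1)$. We write $\period{u}$ for the sequence that repeats the word $u$.

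\section{A criterion for recurrence}

\subsection{Notations}
For $k\geq1$ let $T(k)$ be the position of the $k$th zero of $\aseq$, and set
\[
U^{(i)}(k)=N_i(T(k)),\qquad W(k)=\sum_{i=1}^dU^{(i)}(k)=T(k)-k .
\]
Put $U^{(i)}(0)=0$. The functions $U^{(i)}$ are non-decreasing and tend to infinity. If the law has frequencies, then $U^{(i)}(k)/k\to\lambda_i$ a.s. We write $U_v^{(i)}$ for the functions belonging to $\aseq_v$. Following \cite{MO}, define
\[
Z_o^k=k,\qquad Z^k_{v_i}=U^{(i)}_v(Z^k_v)\quad(1\le i\le d).
\]
We call $Z^k_v$ the \emph{type} of $v$; it is non-decreasing in $k$. The process $Z^k$ \emph{dies out} if only finitely many types are positive. By \cite[Section 3.1]{MO}, the first $k$ excursions are finite if and only if $Z^k$ dies out. In that case $Z_v^k$, for $v\neq o$, counts their steps from $v_0$ to $v$. So the walk is recurrent if and only if every $Z^k$ dies out.

\begin{lemma}\label{lem:basic}
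\begin{enumerate}
\item The walk is either a.s.\ recurrent or a.s.\ transient.
\item If $\E\,\#\{v:|v|=n,\ Z_v^k\ge k\}>1$ for some $k,n\ge1$, then the walk is transient.
\item Let $0\le r<k$ and suppose that $Z^r$ dies out a.s. Suppose that a.s.\ each $U^{(i)}(k)$ either equals $k$ or is at most $r$. If $\xi=\#\{i:U^{(i)}(k)=k\}$ satisfies $\E\xi\le1$ and $\pr[\xi=0]>0$, then $Z^k$ dies out a.s.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $U_o^{(i)}(k)\to\infty$, all $Z^k$ die out if and only if the same is true in each of the $d$ subtrees below the root. The probability $q$ of recurrence therefore satisfies $q=q^d$.

(2) By monotonicity, the vertices of type at least $k$ on the levels $0,n,2n,\dots$ contain a supercritical Galton-Watson tree. Now use (1).

(3) The vertices joined to $o$ by a path of vertices of type $k$ form an a.s.\ finite Galton-Watson tree with offspring $\xi$. Their remaining children have type at most $r$, so the process dies out below each of them.
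\end{proof}

\subsection{The criterion}
We work with the following two conditions:
\begin{gather}
\E N_0(t)\le t/3\quad\text{for all }t\ge1,\tag{A}\label{A}\\
\sum_{i=1}^d\E\big[U^{(i)}(k)\wedge k\big]-k\longrightarrow\infty\quad\text{as }k\to\infty.\tag{B}\label{B}
\end{gather}
Condition \eqref{B} ensures that large types are spread over more than one child. It holds in all the models above that satisfy \eqref{A}, by Lemma \ref{lem:B}. It cannot be omitted, by Example \ref{ex:B}.

\begin{theorem}[General criterion]\label{thm:general}
Assume \eqref{A} and \eqref{B}.
\begin{enumerate}
\item If $\pr[\aseq(1)=0]<1/3$, then the walk is transient a.s.
\item Let $d=2$. The walk is recurrent a.s.\ if and only if there are integers $0=k_0<k_1<\cdots$ such that, for every $j\ge1$,
\[
U^{(1)}(k_j),\,U^{(2)}(k_j)\in\{k_{j-1},k_j\}\quad\text{a.s.}
\]
and $\#\{i:U^{(i)}(k_j)=k_j\}$ is uniformly distributed on $\{0,1,2\}$.
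\end{enumerate}
\end{theorem}

The proof rests on one inequality and its case of equality. Cut the first $ck$ rotors into $c$ consecutive blocks of length $k$. We call the law of $\aseq$ \emph{$(c,k)$-tight} if a.s.\ one block consists of zeros and the other blocks contain no zero, and the position of the zero block is uniform. Then $W(k)$ is uniform on $\{0,k,\dots,(c-1)k\}$ and $T(1)=W(k)+1$. In particular, for given $c\geq 2$, a law is $(c,k)$-tight for at most one $k$.

\begin{lemma}\label{lem:key}
Let $c\ge2$ and $k\ge1$ be integers, and suppose that $\E N_0(t)\le t/c$ for $t\le ck$. Then
\[
\E\big[W(k)\wedge ck\big]\ge\frac{(c-1)k}2 .
\]
If equality holds, then the law of $\aseq$ is $(c,k)$-tight.
\end{lemma}
\begin{proof}
We have $N_0(t)<j$ if and only if $t<T(j)$. Also $T(j)\le W(k)+j$ for $j\le k$. Hence
\begin{equation}\label{eq:chain}
\sum_{t=0}^{ck-1}\big(k-N_0(t)\big)\le\sum_{t=0}^{ck-1}\big(k-N_0(t)\big)_+
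=\sum_{j=1}^k\big(T(j)\wedge ck\big)\le\sum_{j=1}^k\big((W(k)\wedge ck)+j\big).
\end{equation}
The expectation of the left side is at least $\sum_{t=0}^{ck-1}(k-t/c)=k(ck+1)/2$. That of the right side is $k\,\E[W(k)\wedge ck]+k(k+1)/2$. This proves the inequality.

Suppose that equality holds. Then $\E N_0(t)=t/c$ for $t<ck$, and the last inequality in \eqref{eq:chain} is a.s.\ an equality term by term. The term $j=k$ gives $W(k)\le(c-1)k$, that is, $T(k)\le ck$. The other terms then give $T(j)=W(k)+j$, so the first $k$ zeros are consecutive. Since $N_0(ck)\ge k$ a.s.\ and $\E N_0(ck)\le k$, there are no other zeros among the first $ck$ rotors. Thus $\E N_0(t)=t/c$ for all $t\le ck$. With $q(w)=\pr[W(k)=w]$ we get
\[
\frac1c=\pr[\aseq(t)=0]=\sum_{w=t-k}^{t-1}q(w),\qquad 1\le t\le ck.
\]
So $q(0)=1/c$ and $q(t)=q(t-k)$ for $1\le t<ck$. As $q$ vanishes on the negative integers, $W(k)$ is uniform on $\{0,k,\dots,(c-1)k\}$.
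\end{proof}

We also need a standard consequence of the Perron-Frobenius theorem \cite[Chapter 1]{Se}. Let $M$ be a finite non-negative matrix with spectral radius $\rho(M)$. A set $C$ of indices is \emph{closed} if $M(m,m')=0$ whenever $m\in C$ and $m'\notin C$.

\begin{lemma}\label{lem:matrix}
Let $f$ be a positive vector and $\theta>0$, with $Mf\ge\theta f$. Then $\rho(M)\ge\theta$. If $\rho(M)=\theta$, then $Mf=\theta f$ on some non-empty closed set.
\end{lemma}
\begin{proof}
Let $C$ be a minimal non-empty closed set. The restriction $M_C$ has no zero row and is irreducible, so it has a positive left eigenvector $\nu$ for the eigenvalue $\rho(M_C)\le\rho(M)$. Then
\[
(\rho(M_C)-\theta)\sum_{m\in C}\nu(m)f(m)=\sum_{m\in C}\nu(m)\big(Mf(m)-\theta f(m)\big),
\]
and all terms on the right are non-negative. Both claims follow.
\end{proof}

The next proposition shows that recurrence forces equality in Lemma \ref{lem:key}.

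\begin{proposition}\label{prop:step}
Assume \eqref{A} and \eqref{B}, and let the walk be recurrent. Let $r\ge0$ be such that $N_0(3r)=r$ a.s., and suppose that $r=0$ or $d=2$. Then there is an $m\ge1$ such that the law of $\aseq'=(\aseq(3r+t))_{t\ge1}$ is $(3,m)$-tight and a.s.\ $U^{(i)}(r+m)\in\{r,r+m\}$ for all $i$. Moreover, the number of $i$ with $U^{(i)}(r+m)=r+m$ is uniform on $\{0,1,2\}$.
\end{proposition}
\begin{proof}
The sequence $\aseq'$ satisfies \eqref{A}. Let $W'$ be its $W$-function. For $m\ge1$ we have $W(r+m)=2r+W'(m)$. Put $V_i(m)=(U^{(i)}(r+m)-r)_+$. Since $dr=2r$,
\begin{equation}\label{eq:V}
\sum_{i=1}^dV_i(m)\ge\sum_{i=1}^d\big(U^{(i)}(r+m)-r\big)=W'(m).
\end{equation}
We also have $V_i(m)\wedge m\ge\big(U^{(i)}(r+m)\wedge(r+m)\big)-r$. So by \eqref{B} there is an $m_0\ge1$ with
\begin{equation}\label{eq:large}
\sum_{i=1}^d\E[V_i(m)\wedge m]>m\qquad\text{for all }m>m_0 .
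\end{equation}

Let $K=3m_0$ and define the $K\times K$ matrix
\[
M(m,m')=\sum_{i=1}^d\pr[V_i(m)\wedge K=m'],\qquad 1\le m,m'\le K.
\]
It is the first moment matrix of the process in which types above $r+K$ are lowered to $r+K$ and vertices of type at most $r$ are discarded, with type $r+m$ labelled by $m$. By monotonicity and Lemma \ref{lem:basic}(2),
\[
M^n(m,m)\le\E\,\#\{v:|v|=n,\ Z^{r+m}_v\ge r+m\}\le1
\]
for all $m$ and $n$. The traces of the powers of $M$ are thus bounded, and so $\rho(M)\le1$.

Take $f(m)=m$, so that $Mf(m)=\sum_i\E[V_i(m)\wedge K]$. For $m_0<m\le K$ we have $Mf(m)>m$ by \eqref{eq:large}. For $m\le m_0$, \eqref{eq:V} gives
\begin{equation}\label{eq:small}
\sum_{i=1}^d\big(V_i(m)\wedge K\big)\ge W'(m)\wedge3m,
\end{equation}
and Lemma \ref{lem:key} with $c=3$ yields $Mf(m)\ge m$. By Lemma \ref{lem:matrix}, $Mf=f$ on a non-empty closed set $C$. For each $m\in C$ we must have $m\le m_0$, a.s.\ equality in \eqref{eq:small}, and $(3,m)$-tightness of $\aseq'$. Tightness determines $m$, so $C=\{m\}$.

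Since $C$ is closed and $m<K$, a.s.\ $V_i(m)\in\{0,m\}$ for all $i$. Since $W'(m)\le2m$, equality in \eqref{eq:small} now reads $\sum_iV_i(m)=W'(m)$. By \eqref{eq:V} this forces $U^{(i)}(r+m)\ge r$ for all $i$. Hence $U^{(i)}(r+m)\in\{r,r+m\}$. The larger value is taken $W'(m)/m$ times, and this number is uniform on $\{0,1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If the walk is recurrent, Proposition \ref{prop:step} with $r=0$ shows that $\aseq$ is $(3,m)$-tight for some $m$. Then $\pr[\aseq(1)=0]=1/3$, which proves (1).

Let $d=2$ and let the walk be recurrent. Given $k_{j-1}$ with $N_0(3k_{j-1})=k_{j-1}$ a.s., apply the proposition with $r=k_{j-1}$ and put $k_j=r+m$. Tightness gives $N_0(3k_j)=k_j$ a.s., so the construction continues and produces the required integers. Conversely, if such integers exist, then Lemma \ref{lem:basic}(3) shows by induction that each $Z^{k_j}$ dies out a.s. By monotonicity so does every $Z^k$.
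\end{proof}

\subsection{Symmetric laws and uniform rotations}
We first check condition \eqref{B}.

\begin{lemma}\label{lem:B}
Condition \eqref{B} holds if the law has frequencies with $p_0<1/2$. It also holds if the law is symmetric.
\end{lemma}
\begin{proof}
In the first case $k^{-1}\sum_i\E[U^{(i)}(k)\wedge k]\to\sum_i(\lambda_i\wedge1)$ by bounded convergence. The limit exceeds $1$, because $\lambda>1$, $d\ge2$ and all $\lambda_i$ are positive.

In the second case, order the $d+1$ letters by the positions of their $k$th occurrences. By symmetry, the expected number of letters preceding a given letter is the same for all letters, so it equals $d/2$. For the letter $0$ this says that $\sum_i\pr[U^{(i)}(k)\ge k]=d/2\ge1$. Now
\[
\sum_{i=1}^d\E[U^{(i)}(k)\wedge k]-k=\sum_{l=1}^k\Big(\sum_{i=1}^d\pr[U^{(i)}(k)\ge l]-1\Big).
\]
Each term on the right is non-negative, and for fixed $l$ it tends to $d-1\geq1$ as $k\to\infty$. Hence the sum tends to infinity.
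\end{proof}

\begin{corollary}\label{cor:rotation}
Suppose that each rotor $\aseq(t)$ is uniform on $\{0,\dots,d\}$ and that the law has frequencies, or suppose that the law is symmetric. For $d\ge3$ the walk is transient a.s., and for $d=2$ Theorem \ref{thm:general}(2) applies.

In particular, the uniform rotation model on $\T_2$ is recurrent if and only if the sequence is a concatenation of words $x^my^mz^m$ with $\{x,y,z\}=\{0,1,2\}$ and $m\geq1$.
\end{corollary}
\begin{proof}
In both cases $\E N_0(t)=t/(d+1)$, so \eqref{A} holds, and \eqref{B} holds by Lemma \ref{lem:B}. This gives the first part. If a uniform rotation on $\T_2$ is recurrent, consider the rotors at positions $3k_{j-1}+1,\dots,3k_j$ in the proof of Theorem \ref{thm:general}. By tightness, in each of the three rotations the zeros fill one of the three blocks. So each letter fills a block. Conversely, for such a concatenation the partial sums of the exponents $m$ serve as the $k_j$.
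\end{proof}

For uniform rotations these are the theorems of \cite[Sections 3.3 and 3.4]{MO}. The standard pieces defined there should be taken in both cyclic orientations, as the rotor-router sequence $\period{0,2,1}$ shows.

\section{Uniform shifts and stationary sequences}

\subsection{The threshold one third}
We consider the following property of a law:
\begin{enumerate}
\item[(R)] a.s.\ no three consecutive rotors are all non-zero, and no two consecutive rotors point to the same child.
\end{enumerate}

\begin{theorem}[Criterion for stationary sequences]\label{thm:stationary}
Let the law be stationary with frequencies $p$.
\begin{enumerate}
\item If $p_0<1/3$, then the walk is transient a.s.
\item If $p_0=1/3$, then the walk is recurrent a.s.\ if and only if \textup{(R)} holds.
\item For any value of $p_0$, property \textup{(R)} implies recurrence.
\end{enumerate}
\end{theorem}
\begin{proof}
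By stationarity $\pr[\aseq(t)=0]=p_0$ for all $t$. For $p_0\le1/3$ we therefore have \eqref{A}, and \eqref{B} holds by Lemma \ref{lem:B}. Part (1) follows from Theorem \ref{thm:general}(1).

Let $p_0=1/3$ and let the walk be recurrent. Take $m$ from Proposition \ref{prop:step} with $r=0$. If $m\ge2$, tightness gives $\pr[\aseq(1)=0,\ \aseq(2)\ne0]=0$. By stationarity a zero is then never followed by another letter, contradicting non-degeneracy. So $m=1$. Thus a.s.\ one of the first three rotors is a zero, and $U^{(i)}(1)\le1$ rules out $\aseq(1)=\aseq(2)=i\ne0$. By stationarity (R) holds.

It remains to prove (3). Under (R) each run of non-zero rotors has length at most two and contains no letter twice. Hence
\[
U^{(i)}(1)\le1,\qquad U^{(i)}(k)\le k-1+U^{(i)}(1),\qquad W(1)\le2 .
\]
It follows that $U^{(i)}(k)\le k$ and $\#\{i:U^{(i)}(k)=k\}\le W(1)$. By stationarity,
\[
\pr[W(1)=j]=\pr[\aseq(1)\neq0,\dots,\aseq(j)\ne0,\ \aseq(j+1)=0]
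\]
is non-increasing in $j$. So $\E W(1)\le1$ and $\pr[W(1)=0]>0$. Lemma \ref{lem:basic}(3) with $r=k-1$ and induction on $k$ complete the proof.
\end{proof}

\begin{corollary}[The conjectures of M\"uller and Orenshtein]\label{cor:conj}
Consider the uniform shift model of a balanced periodic sequence. On $\T_2$ the walk is recurrent a.s.\ if and only if the sequence belongs to $\Arec$. On $\T_d$, $d\ge3$, it is transient a.s.
\end{corollary}
\begin{proof}
Here $p_0=1/(d+1)$. For $d=2$, property (R) together with $p_0=1/3$ says that every third rotor is a zero and that the two rotors in between are different. This is the definition of $\Arec$.
\end{proof}

\begin{remark}\label{rem:balanced}
The word ``balanced'' does not appear in the conjectures as printed, but it is needed. The sequence $\period{0,1,0,2,\dots,0,d}$ satisfies (R), so it is recurrent on $\T_d$ for every $d$.
\end{remark}

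The same argument shows that the rotor-router is extremal in a quantitative sense. For a balanced sequence of period $L$ we have $U^{(i)}(k)\le L/(d+1)$ whenever $k\le L/(d+1)$. The first moment matrix of \cite{MO} is
\[
M(k,l)=\sum_{i=1}^d\pr[U^{(i)}(k)=l],\qquad 1\le k,l\le L/(d+1).
\]

\begin{corollary}
In the uniform shift model of a balanced periodic sequence, $\rho(M)\ge d/2$. Equality holds if and only if the word between any two consecutive zeros is a permutation of $1,\dots,d$.
\end{corollary}
\begin{proof}
With $f(k)=k$, Lemma \ref{lem:key} for $c=d+1$ gives $Mf(k)=\E W(k)\ge dk/2$. So $\rho(M)\geq d/2$ by Lemma \ref{lem:matrix}. If equality holds, there is a non-empty closed set of types $k$ for which the law is $(d+1,k)$-tight. As in the proof of Theorem \ref{thm:stationary}, this set is $\{1\}$. Hence any $d+1$ consecutive rotors contain exactly one zero, and $U^{(i)}(1)\le1$ for every shift. This is the stated condition. Conversely, under that condition $U^{(i)}(k)=k-1+U^{(i)}(1)$, so $M$ is triangular with diagonal entries $\E W(1)=d/2$.
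\end{proof}

\subsection{Sequences with prescribed frequencies}
We now determine how much the frequencies alone can tell.

\begin{theorem}\label{thm:freq}
Let $p=(p_0,\dots,p_d)$ be a positive probability vector.
\begin{enumerate}
\item If $p_0<\max(1/3,p_1,\dots,p_d)$, then every stationary law with frequencies $p$ is transient.
\item If $p$ is rational and $p_0\ge\max(1/3,p_1,\dots,p_d)$, then some periodic sequence with frequencies $p$ has a recurrent uniform shift model.
\item If $p$ is rational, then some periodic sequence with frequencies $p$ has a transient uniform shift model.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{thm:stationary} we only need to treat the case that some $\lambda_i>1$, say $\lambda_1>1$. Choose $n$ with $\lambda_1^{n-1}\lambda_2>1$. Consider the two vertices of level $n$ reached by the steps $1,\dots,1,1$ and $1,\dots,1,2$. At these vertices $Z_v^k/k$ converges a.s., as $k\to\infty$, to $\lambda_1^n>1$ and to $\lambda_1^{n-1}\lambda_2>1$. So Lemma \ref{lem:basic}(2) applies for large $k$.

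(2) We use McNaughton's wrap-around rule \cite{Mc}. Take positive integers $n_i$ proportional to $p_i$. Then $n_i\le n_0$ and $n_1+\dots+n_d\le2n_0$. List $n_1$ letters $1$, then $n_2$ letters $2$, and so on, and deal this list cyclically into $n_0$ initially empty words $g_1,\dots,g_{n_0}$. Each word receives at most two letters. If it receives two, they are $n_0$ places apart in the list, and so they differ. Thus $\period{0,g_1,0,g_2,\dots,0,g_{n_0}}$ has frequencies $p$ and satisfies (R).

(3) Let $u$ be a word of length $\ell$ with letter frequencies $p$. Choose $n$ with $(8/5)^n>20\ell$ and put $s=\ell^n$. Let $w$ be a rearrangement of $u^{2s}$ that begins with all its letters $1$; there are at least $2s$ of them. We take the period $u^{18s}w$, which has length $20s\ell$.

With probability at least $1/(20\ell)$ the shifted sequence begins with $s$ letters $1$, and then $U^{(1)}(1)\ge s$. With probability $17/20>4/5$ it begins inside the first $17s$ copies of $u$. In that case, for $1\le j\le s$, its first $j\ell$ rotors contain fewer than $j\ell$ zeros and at least $j$ copies of each letter. Hence $U^{(i)}(j\ell)\ge j$ for all $i$. Along a path of $n$ vertices of this second kind, a type that is at least $\ell^n$ stays positive. Therefore
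\[
\E\,\#\{v:|v|=n+1,\ Z^1_v\ge1\}\ge\frac1{20\ell}\Big(\frac{4d}5\Big)^n>1,
\]
and Lemma \ref{lem:basic}(2) gives transience.
\end{proof}

For rational $p$ in the range of part (2), recurrence thus depends on the order of the letters. Theorem \ref{thm:stationary} lists all recurrent sequences when $p_0=1/3$. We do not give such a list for $p_0>1/3$.

Finally, one might hope that uniformity of each single rotor is enough for transience when $d\ge3$. This is false, even for stationary laws. The example is a random walk in a random environment of the kind studied by Lyons and Pemantle \cite{LP}.

\begin{example}[Condition \eqref{B} is needed]\label{ex:B}
Let $\eps=1/(2d+2)$ and let $\delta>0$ be small. Define probability vectors $q^0,\dots,q^d$ on $\{0,\dots,d\}$ as follows. Put $q^0=(1-d\delta,\delta,\dots,\delta)$. For $j\ge1$ put $q^j_0=\eps$, $q^j_j=1-\eps-(d-1)\delta$ and $q^j_i=\delta$ for all other $i$. Let $J=0$ with probability $\eps/(1-\eps-d\delta)\in(\eps,1)$, and otherwise let $J$ be uniform on $\{1,\dots,d\}$. Given $J$, let the rotors be i.i.d.\ with law $q^J$. This law is stationary and $\pr[\aseq(t)=0]=2\eps=1/(d+1)$. Since the children play symmetric roles, each rotor is uniform.

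We have $\E[U^{(i)}(k)\mid J]=kq^J_i/q^J_0$. For $0<s<1$, Jensen's inequality gives
\[
\sum_{i=1}^d\E\big[U^{(i)}(k)^s\big]\le\theta k^s,\qquad\theta=(1-\eps)\eps^{-s}+d(\delta/\eps)^s .
\]
Choosing first $s$ and then $\delta$ small, we get $\theta<1$. Then $\E\sum_{|v|=n}(Z^k_v)^s\le\theta^nk^s\to0$, so the walk is recurrent. This works for every $d\geq2$.
\end{example}

\section{The density of infinite excursions}
Let $I(n)$ be the number of infinite excursions among the first $n$. In this section we assume neither \eqref{A} nor stationarity.

\begin{theorem}[Density of infinite excursions]\label{thm:density}
Suppose that the law has frequencies $p$ and that the walk is transient. Then
\[
\lim_{n\to\infty}\frac{I(n)}n=\Big(1-\frac1\lambda\Big)_+\qquad\text{a.s.}
\]
\end{theorem}

The limit is the probability that the random walk which steps from $v$ to $v_i$ with probability $p_i$ never traverses the loop. With Corollary \ref{cor:conj} we obtain a complete picture of the uniform shift model of a balanced sequence. Either $d=2$ and the sequence lies in $\Arec$, and there is no infinite excursion, or the infinite excursions have density $1-1/d$.

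\subsection{A recursion}
The recursion below is the analog, for general sequences, of the explosion formula and of Lemma 25 in \cite{AH}. Let $I_v$ be defined like $I$ for the subtree rooted at $v$, with the edge to $v_0$ in the role of the loop. Each $I_v$ has the law of $I$, and these functions are independent for disjoint subtrees. Put
\[
\underline e_v=\liminf_{n\to\infty}\frac{I_v(n)}n,\qquad\overline e_v=\limsup_{n\to\infty}\frac{I_v(n)}n,\qquad F(x)=\frac x{1+x}.
\]

\begin{lemma}\label{lem:recursion}
Let $D(k)=\sum_{i=1}^dI_{o_i}(U_o^{(i)}(k))$. For $1\le k\le n$ we have
\begin{equation}\label{eq:min}
I(n)\ge\min\{D(k),\,n-k\}.
\end{equation}
If the law has frequencies, then a.s.
\begin{equation}\label{eq:F}
\underline e_o\ge F\Big(\sum_{i=1}^d\lambda_i\underline e_{o_i}\Big),\qquad\overline e_o\le F\Big(\sum_{i=1}^d\lambda_i\overline e_{o_i}\Big).
\end{equation}
\end{lemma}
\begin{proof}
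Every excursion uses a rotor at $o$, so the $k$th zero at $o$ is eventually used. This ends the $k$th finite excursion. By then there have been $U_o^{(i)}(k)$ steps from $o$ to $o_i$, and each of them started one excursion of the subtree at $o_i$. The infinite ones among these correspond bijectively to the infinite excursions of the walk so far. Hence exactly $D(k)$ infinite excursions precede the $k$th finite one.

If at least $k$ of the first $n$ excursions are finite, then $I(n)\ge D(k)$. Otherwise $I(n)>n-k$. This proves \eqref{eq:min}.

Next let $k=k(n)=n-I(n)$, which tends to infinity with $n$. For large $n$ we have $D(k)\le I(n)\le D(k+1)$ and $I(n)/n=F(I(n)/k)$. Since $U_o^{(i)}(k)/k\to\lambda_i$ and $F$ is continuous and increasing, \eqref{eq:F} follows.
\end{proof}

\subsection{Positive density}
The inequalities \eqref{eq:F} are also satisfied by zero, and the main task is to exclude this solution. For the rotor-router this is done with live paths \cite{AH,HMS}, which rely on the cyclic order. We use an induction over scales instead.

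\begin{lemma}\label{lem:positive}
Under the assumptions of Theorem \ref{thm:density}, if $\lambda>1$ then $\pr[\underline e_o>0]>0$.
\end{lemma}
\begin{proof}
For real $x>0$ write $I_v(x)=I_v(\lceil x\rceil)$. As in Lemma \ref{lem:B}, $\sum_i(\lambda_i\wedge1)>1$. So we can choose $\mu_1,\dots,\mu_d\in(0,1)$ and $\eps\in(0,1)$ with $\mu_i<(1-\eps)\lambda_i$ and $\sum_i\mu_i>1$. Let $w_v$ be the product of the $\mu_i$ along the path from $o$ to $v$. Choose $h\geq1$ with
\[
\sum_{|u|=h}w_u=\Big(\sum_{i=1}^d\mu_i\Big)^h\ge2,
\]
and put $H=d^h$, $\alpha=(\min_i\mu_i)^h$, $\beta=(\max_i\mu_i)^h<1$ and $\eta=1/(4H^2)$.

Given $y\ge1/(1-\eps)$, call $v$ \emph{good} if $U_v^{(i)}(\lfloor(1-\eps)x\rfloor)\ge\mu_ix$ for all $i$ and all real $x\ge y$. Let $G$ be the event that $I(y)\ge1$ and that all vertices of level less than $h$ are good. By transience and the existence of frequencies, $\pr[G]\to1$ as $y\to\infty$. Fix $y$ with $\pr[G]\ge1-\eta$.

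For a good vertex $v$ and $x\ge y$, inequality \eqref{eq:min} with $n=\lceil x\rceil$ and $k=\lfloor(1-\eps)x\rfloor$ gives
\[
I_v(x)\ge\min\Big\{\eps x,\ \sum_{i=1}^dI_{v_i}(\mu_ix)\Big\}.
\]
We iterate this over $h$ levels, using that $\sum_i\min\{a,b_i\}\ge\min\{a,\sum_ib_i\}$ for non-negative numbers. On $G$ we obtain
\begin{equation}\label{eq:hsteps}
I(x)\ge\min\Big\{\eps\alpha x,\ \sum_{|u|=h}I_u(w_ux)\Big\}\qquad\text{for all }x\ge y/\alpha .
\end{equation}

Let $\gamma=\min\{\eps\alpha,\alpha/y\}$. For $j\ge0$ let $A_j(v)$ be the event that $I_v(x)\ge\gamma x$ for all $x\in[y,\,y\alpha^{-1}\beta^{-j}]$. Put $q_j=1-\pr[A_j(o)]$. On $G$ we have $I(x)\ge1\ge\gamma x$ for $x\in[y,y/\alpha]$, so $q_0\le\eta$.

Suppose that $G$ occurs and that $A_j(u)$ fails for at most one vertex $u$ of level $h$. Let $y/\alpha\le x\le y\alpha^{-1}\beta^{-j-1}$. Every $w_ux$ with $|u|=h$ then lies in $[y,\,y\alpha^{-1}\beta^{-j}]$. Since each $w_u<1$, the sum in \eqref{eq:hsteps} is at least $\gamma x(\sum_{|u|=h}w_u-1)\ge\gamma x$. Hence $A_{j+1}(o)$ occurs. The events $A_j(u)$, $|u|=h$, are independent, so a union bound gives
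\[
q_{j+1}\le\eta+H^2q_j^2 .
\]
By induction $q_j\le2\eta$ for all $j$. The events $A_j(o)$ decrease, and on their intersection $\underline e_o\ge\gamma$. This intersection has probability at least $1-2\eta>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $b\le1$ be the essential supremum of $\overline e_o$. By \eqref{eq:F}, $b\le F(\lambda b)$, which means that $b\le(1-1/\lambda)_+$. (For the rotor-router this is Schramm's bound, see \cite[Theorem 1]{AH}.) This settles the case $\lambda\le1$.

Let $\lambda>1$. By \eqref{eq:F}, $\pr[\underline e_o=0]\le\pr[\underline e_o=0]^d$. So $\underline e_o>0$ a.s.\ by Lemma \ref{lem:positive}. We claim that $\E[1/\underline e_o]<\infty$. Put $g(t)=\pr[\underline e_o\le t]$ and $\kappa=2\max\{1,1/\lambda_1,\dots,1/\lambda_d\}$. If $\underline e_o\le t\le1/2$, then \eqref{eq:F} gives $\sum_i\lambda_i\underline e_{o_i}\le2t$, and so $\underline e_{o_i}\le\kappa t$ for all $i$. Thus $g(t)\le g(\kappa t)^2$ for $t\le1/2$. Choose $t_0\in(0,1/2]$ with $g(t_0)\le1/2$. Then $g(t_0\kappa^{-j})\le2^{-2^j}$ for all $j\geq 0$, and the claim follows.

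By \eqref{eq:F} and the convexity of $x\mapsto1/x$,
\[
\frac1{\underline e_o}\le1+\frac1{\sum_i\lambda_i\underline e_{o_i}}\le1+\frac1\lambda\sum_{i=1}^d\frac{\lambda_i}\lambda\cdot\frac1{\underline e_{o_i}} .
\]
Taking expectations gives $\E[1/\underline e_o]\le\lambda/(\lambda-1)$. On the other hand $1/\underline e_o\ge1/\overline e_o\ge\lambda/(\lambda-1)$ a.s. Therefore $\underline e_o=\overline e_o=1-1/\lambda$ a.s.
\end{proof}

\end{document}
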